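\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The area gap for the equatorial disk]
{An elementary proof of the area gap for the equatorial disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa and Viana \cite{BV} showed that a $k$-dimensional free boundary
minimal surface in the unit ball $B^n$ whose area is close to that of the
equatorial disk must be such a disk. By weighting Brendle's excess with a
linear function, we deduce this from Green's identity, with no regularity
theory and no compactness argument. The gap obtained is explicit and does
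not depend on $n$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns free boundary minimal surfaces of small area in
the closed unit ball $B^n\subset\mathbb{R}^n$. By such a surface we mean a
smooth compact $k$-manifold $\Sigma$, minimally immersed in $B^n$, whose
boundary lies in $\partial B^n$ and whose outward unit conormal is the
position vector $x$. It need not be embedded, connected or orientable, and
its area $|\Sigma|$ is counted with multiplicity. The model is the
equatorial disk $D^k$, the intersection of $B^n$ with a $k$-dimensional
linear subspace. The sharp lower bound for the area is due to Fraser and
Schoen \cite{FS1} for $k=2$ and to Brendle \cite{B} in general.

\begin{theorem}[Brendle]\label{brendle}
Every $k$-dimensional free boundary minimal surface $\Sigma$ in $B^n$ has
$|\Sigma|\geq|D^k|$, with equality only for equatorial disks.
\end{theorem}

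For closed minimal surfaces in a round sphere, the corresponding minimum is
an isolated value of the area, and Cheng, Li and Yau \cite{CLY} found an
explicit gap by comparing heat kernels (see \cite{GL,WX} for recent work).
In the ball, Barbosa and Viana \cite[Theorem 1.4]{BV} proved that there is a
gap $\varepsilon(k,n)>0$. We give a short, self-contained proof of their
theorem in the following stronger form.

\begin{theorem}\label{main}
Let $\Sigma$ be a $k$-dimensional free boundary minimal surface in $B^n$. If
\[
|\Sigma|<|D^k|+\varepsilon(k),\qquad\text{where}\quad
\varepsilon(k)=\frac{|D^k|}{96\,(k+2)^2\,4^k},
\]
then $\Sigma$ is an equatorial disk.
\end{theorem}

The first gap in the ball was obtained by Ketover
\cite[Proposition 2.1]{K}, for embedded surfaces in $B^3$, from a blow-up
argument and Nitsche's uniqueness theorem. The proof in \cite{BV} obtains
curvature estimates from Allard's theorem and two blow-ups, passes to a
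smooth limit, and concludes with the Morse index estimate of \cite{FS2}.
Another route, through the boundary regularity theorem of Gr\"uter and Jost
\cite{GJ}, is mentioned in \cite{BV}. None of these gives a value for the
gap.

We never show that $\Sigma$ is a graph, nor do we estimate its curvature.
Instead we look at the second moment matrix
$M=\int_{\partial\Sigma}x\otimes x$. Its trace is $k|\Sigma|$ and its rank
is the dimension of the linear span of $\Sigma$. Green's identity will show
that each nonzero eigenvalue of $M$ is at least
$|D^k|-C_k(|\Sigma|-|D^k|)$. When $|\Sigma|$ is close to $|D^k|$, the trace
leaves room for only $k$ such eigenvalues, so $\Sigma$ is flat.

Several ingredients come from earlier work. The unweighted identity
\eqref{constant} below is Brendle's computation \cite{B} with the pole moved
outside the ball. The role of linear functions as Steklov eigenfunctions
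comes from \cite{FS1}. Obtaining a gap by counting coordinate functions with
the help of a model kernel is the strategy of \cite{CLY}, and bounding a
dimension by a trace and a mean value inequality is familiar from the work
of Li \cite{L}. What we add is the weighted identity \eqref{linear} and its
use in Claim \ref{eigenvalue}.

\begin{remark}
The constants below are chosen to keep the computations short, and we do not
expect $\varepsilon(k)$ to be close to optimal.
\end{remark}

\section{Weighted excess of free boundary minimal surfaces}

\noindent Throughout this section $\Sigma$ is a free boundary minimal
surface in $B^n$ of dimension $k\geq2$, with outward conormal $\nu=x$, and
\[
\delta=|\Sigma|-|D^k|.
\]
The symbols $\top$ and $\perp$ denote the projections onto the tangent and
normal spaces of $\Sigma$ at $x$. By minimality,
$\Delta_\Sigma f=\operatorname{div}_\Sigma Df$ for any smooth ambient
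function $f$, where $Df$ is the Euclidean gradient. In particular
$\Delta_\Sigma|x|^2=2k$, so every component of $\Sigma$ has nonempty
boundary. A linear function $h(x)=\langle x,v\rangle$ satisfies
\[
\Delta_\Sigma h=0\ \text{ on }\Sigma,\qquad
\partial_\nu h=h\ \text{ on }\partial\Sigma.
\]
Integrating the Laplacians of $|x|^2$, $h$ and $h^2$ gives
\begin{equation}\label{basic}
|\partial\Sigma|=k|\Sigma|,\qquad
\int_{\partial\Sigma}x=0,\qquad
\int_{\partial\Sigma}\langle x,v\rangle^2=\int_\Sigma|v^\top|^2.
\end{equation}

Fix $y\in\partial\Sigma$. For a continuous function $h$ on $\mathbb{R}^n$
and $0\leq t<1$, define the weighted excess and the Poisson integral
\[
E_h(t)=\int_\Sigma h(x)\,\frac{|(tx-y)^\perp|^2}{|tx-y|^{k+2}},
\qquad
P_h(t)=\frac1k\int_{\partial\Sigma}h(x)\,\frac{1-t^2}{|tx-y|^{k}}.
\]
Neither integral is singular, because $|tx-y|\geq1-t$. We write $E_1$ and
$P_1$ when $h\equiv1$.

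\begin{lemma}\label{green}
For $0\leq t<1$ and every linear function $h$,
\begin{align}
2t^2E_1(t)+(k-2)\int_0^t sE_1(s)\,ds&=|\Sigma|-P_1(t),\label{constant}\\
2t^2E_h(t)+kt\int_0^tE_h(s)\,ds
&=t\int_{\partial\Sigma}h(x)\langle x,y\rangle-P_h(t).\label{linear}
\end{align}
\end{lemma}

\begin{proof}
Put $z=tx-y$ and consider the Newtonian potential
\[
\phi_t(x)=\int_1^{|z|}r^{1-k}\,dr,
\]
which is smooth in $(t,x)\in[0,1)\times B^n$ and vanishes at $t=0$. We have
$D\phi_t=tz/|z|^k$ and $\partial_t\phi_t=\langle z,x\rangle/|z|^k$. Hence
$\partial_\nu\phi_t=t\,\partial_t\phi_t$ on $\partial\Sigma$, and
\[
\Delta_\Sigma\phi_t
=t^2\Big(\frac{k}{|z|^k}-\frac{k|z^\top|^2}{|z|^{k+2}}\Big)
=kt^2\,\frac{|z^\perp|^2}{|z|^{k+2}}.
\]
Moreover $(k-2)\phi_t=1-|z|^{2-k}$, including when $k=2$, and
$2t\langle z,x\rangle=|z|^2-(1-t^2)$ when $|x|=1$. Thus
\[
2t\,\partial_t\phi_t+(k-2)\phi_t=1-\frac{1-t^2}{|z|^k}
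\qquad\text{on }\partial\Sigma.
\]
For any $h$, the function $F(t)=\int_{\partial\Sigma}h\,\phi_t$ therefore
satisfies $F(0)=0$ and
\begin{equation}\label{ode}
2tF'+(k-2)F=\int_{\partial\Sigma}h-kP_h.
\end{equation}

If $h\equiv1$, integrating $\Delta_\Sigma\phi_t$ over $\Sigma$ gives
$tF'=kt^2E_1$, so $F(t)=k\int_0^tsE_1(s)\,ds$. Substituting in \eqref{ode}
and using $|\partial\Sigma|=k|\Sigma|$, we get \eqref{constant}.

If $h$ is linear, Green's identity gives
\[
kt^2E_h=\int_\Sigma h\,\Delta_\Sigma\phi_t
=\int_{\partial\Sigma}(h\,\partial_\nu\phi_t-\phi_t\,\partial_\nu h)
=tF'-F.
\]
That is, $(F/t)'=kE_h$. As $t\to0$, the quotient $F/t$ tends to
$F'(0)=-\int_{\partial\Sigma}h(x)\langle x,y\rangle$. Therefore
\[
F(t)=kt\int_0^tE_h(s)\,ds-t\int_{\partial\Sigma}h(x)\langle x,y\rangle.
\]
Since $\int_{\partial\Sigma}h=0$, equation \eqref{ode} reads
$2(tF'-F)+kF=-kP_h$. Substituting the two expressions just found and
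dividing by $k$ yields \eqref{linear}.
\end{proof}

The next lemma is the usual concentration property of the Poisson kernel.

\begin{lemma}\label{poisson}
If $h$ is continuous and $h(y)>0$, then
\[
\liminf_{t\to1}P_h(t)\geq|D^k|\,h(y).
\]
\end{lemma}

\begin{proof}
On $\partial\Sigma$ we have $|tx-y|^2=(1-t)^2+t|x-y|^2$. The set $\{h<0\}$
stays a positive distance from $y$, so its contribution to $P_h(t)$ tends to
zero. We may thus assume $h\geq0$, and discard the part of $\partial\Sigma$
outside one coordinate patch. Parametrize the patch by $x=x(\xi)$, with
$\xi$ near $0\in\mathbb{R}^{k-1}$, so that $x(0)=y$ and the differential at
$0$ is isometric. Let $J$ be the area element. After the substitution
$\xi=(1-t)w$, the integrand of $kP_h(t)$ becomes
\[
(1+t)\,h(x)\,J\,\Big(1+\frac{t|x-y|^2}{(1-t)^2}\Big)^{-k/2},
\]
which tends to $2h(y)(1+|w|^2)^{-k/2}$ for each $w\in\mathbb{R}^{k-1}$. Now
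$(1+|w|^2)^{-k/2}$ is the area element of a hemisphere of $\partial D^k$
parametrized by $w\mapsto(w,1)/\sqrt{1+|w|^2}$, so its integral is
$k|D^k|/2$. Fatou's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{tilt}
We have $\delta\geq0$, and for all $y\in\partial\Sigma$ and $t\in[0,1]$,
\[
\int_\Sigma|(tx-y)^\perp|^2\leq2^{k+3}\,\delta.
\]
\end{proposition}

\begin{proof}
Since $E_1\geq0$, $k\geq2$ and $|tx-y|\leq2$, identity \eqref{constant}
gives, for $t<1$,
\[
\frac{t^2}{2^{k+1}}\int_\Sigma|(tx-y)^\perp|^2
\leq2t^2E_1(t)\leq|\Sigma|-P_1(t).
\]
Letting $t\to1$ and applying Lemma \ref{poisson}, we find
\[
\int_\Sigma|(x-y)^\perp|^2\leq2^{k+1}\delta
\qquad\text{for every }y\in\partial\Sigma.
\]
In particular $\delta\geq0$. By \eqref{basic}, for fixed $x\in\Sigma$ the
average of $(x-y)^\perp$ over $y\in\partial\Sigma$ is $x^\perp$. Averaging
the last inequality and using Jensen's inequality, we get
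$\int_\Sigma|x^\perp|^2\leq2^{k+1}\delta$. Finally,
$tx-y=(x-y)-(1-t)x$, so
$|(tx-y)^\perp|^2\leq2|(x-y)^\perp|^2+2|x^\perp|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent Let $M$ be the symmetric positive semidefinite operator on
$\mathbb{R}^n$ defined by
\[
\langle Mv,w\rangle
=\int_{\partial\Sigma}\langle x,v\rangle\langle x,w\rangle.
\]

\begin{proof}[Proof of Theorem \ref{main}]
If $k=1$, then $\Sigma$ consists of diameters, and the bound on its length
allows only one. Assume $k\geq2$. Everything rests on the following
estimate.

\begin{claim}\label{eigenvalue}
Every nonzero eigenvalue $\mu$ of $M$ satisfies
\[
\mu\geq|D^k|-C_k\,\delta,\qquad\text{where}\quad C_k=2+96\,(k+2)\,4^k.
\]
\end{claim}

We postpone its proof and deduce the theorem. By \eqref{basic}, the trace of
$M$ is $|\partial\Sigma|=k(|D^k|+\delta)$. If $M$ had rank at least $k+1$,
the claim would give
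\[
k\,(|D^k|+\delta)\geq(k+1)\,(|D^k|-C_k\,\delta),
\]
and hence
\[
|D^k|\leq\big(k+(k+1)C_k\big)\,\delta\leq96\,(k+2)^2\,4^k\,\delta.
\]
This contradicts $\delta<\varepsilon(k)$. So $M$ has rank at most $k$.

If $Mv=0$, the harmonic function $\langle x,v\rangle$ vanishes on
$\partial\Sigma$, and therefore on $\Sigma$. It follows that $\Sigma$ lies
in an equatorial disk $D^k$. The immersion $\Sigma\to D^k$ is then a local
isometry of compact manifolds taking boundary to boundary, so it is a
covering map. It has $|\Sigma|/|D^k|<2$ sheets, and thus $\Sigma=D^k$.
\end{proof}

\begin{proof}[Proof of Claim \ref{eigenvalue}]
Let $v$ be an eigenvector for $\mu$. Since $\mu\neq0$, the function
$\langle x,v\rangle$ is not identically zero on $\partial\Sigma$. By the
maximum principle, its absolute value attains its maximum over $\Sigma$ at
some $y\in\partial\Sigma$. Multiplying $v$ by a constant, we arrange that
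\[
\langle y,v\rangle=1\qquad\text{and}\qquad
|\langle x,v\rangle|\leq1\ \text{ on }\Sigma.
\]
We will apply \eqref{linear} at this point $y$ with the weight
\[
h(x)=\langle x,v\rangle+2\langle x,y\rangle.
\]
We have $h(y)=3$ and, by \eqref{basic},
\begin{equation}\label{moment}
\int_{\partial\Sigma}h(x)\langle x,y\rangle
=\langle Mv,y\rangle+2\int_\Sigma|y^\top|^2\leq\mu+2|\Sigma|.
\end{equation}

The term $2\langle x,y\rangle$ is there to make $h$ nonnegative wherever the
kernel of the excess is large. Indeed, at a point of $\Sigma$ where $h<0$ we
have $\langle x,y\rangle<\frac12$, and so
\[
|tx-y|\geq\langle y-tx,y\rangle=1-t\langle x,y\rangle\geq\tfrac12
\qquad\text{for }0\leq t<1.
\]
Since $h\geq-3$ on $\Sigma$, Proposition \ref{tilt} gives
\[
E_h(t)\geq-3\cdot2^{k+2}\int_\Sigma|(tx-y)^\perp|^2
\geq-96\cdot4^k\,\delta\qquad\text{for }0\leq t<1.
\]
Inserting this and \eqref{moment} in \eqref{linear}, we obtain
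\[
P_h(t)\leq\mu+2|\Sigma|+96\,(k+2)\,4^k\,\delta
=\mu+2|D^k|+C_k\,\delta.
\]
By Lemma \ref{poisson}, $\liminf_{t\to1}P_h(t)\geq3|D^k|$. Hence
$\mu\geq|D^k|-C_k\,\delta$.
\end{proof}

\end{document}
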